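\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\ho}{{\widehat{0}}}
\newcommand{\hi}{{\widehat{1}}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maps of odd degree and the mixed $cd$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The decomposition theorem writes the $cd$-index of a subdivided Eulerian poset in terms of local $cd$-indices. It implies that the $cd$-index of a Gorenstein$^*$ poset grows under subdivision. We show that no subdivision is needed: the $cd$-index and the local $cd$-index are monotone under every order-preserving map of odd degree between homology spheres or homology balls over $\FF$. This gives sharp lower bounds for the terms of the decomposition theorem, and for the mixed $cd$-index, for subdivisions of arbitrary rank. We deduce that the $cd$-index of a polytope is at least that of the free join of any face with its quotient, and that the $cd$-index is lower semicontinuous in the Hausdorff metric.
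\end{abstract}

\maketitle

\section{Introduction}

The flag numbers of a polytope, or of any Eulerian poset, are recorded without redundancy by the $cd$-index $\Phi$, a polynomial in noncommuting variables $c$ and $d$ \cite{BK}. Inequalities for its coefficients are a main source of inequalities for flag numbers; see the survey \cite{Bayer}. The coefficients are non-negative for polytopes by a theorem of Stanley \cite{Stanley}, and for all Gorenstein$^*$ posets by a theorem of Karu \cite{Karu}. Combinatorial interpretations for a large class of posets were found recently in \cite{CGS,GW}.

The basic tool for comparing two posets is the decomposition theorem. Ehrenborg and Karu \cite{EK} proved it for subdivisions of Gorenstein$^*$ posets. Dornian, Katz and Tsang \cite[Theorem~1.1]{DKT} proved it for every strong formal subdivision $\phi\colon\Gamma\to B$ of rank $0$ in the sense of \cite{KS}. With $\Gamma_x=\phi^{-1}[\ho,x]$ and $\ell^\Phi$ the local $cd$-index, it reads
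\begin{equation}\label{eq:decomp}
\Phi_\Gamma=\sum_{x\in B}\ell^\Phi_{\Gamma_x}\cdot\Phi_{[x,\hi]}.
\end{equation}
Writing the two factors in separate variables gives the \emph{mixed $cd$-index}
\[
\Omega_\phi=\sum_{x\in B}\ell^\Phi_{\Gamma_x}(c',d')\cdot\Phi_{[x,\hi]}(c,d,e),
\]
where the one-element interval contributes $e$. It determines the mixed $h$-polynomial \cite[Theorem~1.2]{DKT}, and its positivity properties were left in \cite{DKT} for later study. Tsang \cite{Tsang} has since interpreted it by sheaves in the case of fans. Stapledon \cite{Stapledon} has related subdivisions of arbitrary rank to the $cd$-indices of their mapping cylinders.

In the Gorenstein$^*$ setting the terms of \eqref{eq:decomp} are non-negative, so $\Phi_\Gamma\geq\Phi_B$ coefficientwise. Ehrenborg and Karu used this to prove, for a Gorenstein$^*$ lattice $L$ and $\ho<x<\hi$, the inequalities
\begin{equation}\label{eq:EK}
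\Phi_L\geq\Phi_{[\ho,x]}\cdot\Phi_{\Pyr[x,\hi]},\qquad
\Phi_L\geq\Phi_{\Pyr[\ho,x]}\cdot\Phi_{[x,\hi]}.
\end{equation}
For polytopes these are due to Billera and Ehrenborg \cite{BE}.

In this paper we remove the hypothesis that the map is a subdivision. Homology is taken over $\FF$ throughout. Homology spheres and homology balls are defined in Section~\ref{sec:posets}; they include the face posets of all regular CW spheres and balls.

\begin{theorem}[Monotonicity theorem]\label{thm:mono}
Let $\Gamma$ and $\Pi$ be two homology spheres, or two homology balls, of the same rank. Let $\chi\colon\Gamma\to\Pi$ be order-preserving, with $\chi^{-1}(\ho)=\{\ho\}$ and $\chi(\partial\Gamma)\subset\partial\Pi$. If $\chi$ has odd degree, then
\[
\ell^\Phi_\Gamma\geq\ell^\Phi_\Pi\qquad\text{and}\qquad\Phi_\Gamma\geq\Phi_\Pi .
\]
\end{theorem}

Odd degree means that a maximal chain of $\Pi$ is the image of an odd number of maximal chains of $\Gamma$. Nothing is assumed about the fibers, and $\chi$ may raise the rank of some elements and lower the rank of others.

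The theorem lets us bound each term of \eqref{eq:decomp}, for subdivisions of any rank. We call $\phi$ a \emph{Gorenstein$^*$ subdivision} if $B$ is Gorenstein$^*$, the fiber $\Gamma_\ho$ is a homology sphere, and every other $\Gamma_x$ is a homology ball.

\begin{theorem}[Decomposition theorem with lower bounds]\label{thm:mixed}
Let $\phi\colon\Gamma\to B$ be a strong formal subdivision of rank $r\geq0$, where $B$ is Eulerian of positive rank, and let $F=\phi^{-1}(\ho)$.
\begin{enumerate}
\item The identity \eqref{eq:decomp} holds, with $\ell^\Phi_F=\Phi_F$.
\item Suppose that $\phi$ and $\psi\colon\Pi\to B$ are Gorenstein$^*$ subdivisions of rank $r$. Let $\chi\colon\Gamma\to\Pi$ be order-preserving, with $\psi\circ\chi=\phi$ and $\chi^{-1}(\ho)=\{\ho\}$. If $\chi\colon F\to\psi^{-1}(\ho)$ has odd degree, then $\ell^\Phi_{\Gamma_x}\geq\ell^\Phi_{\Pi_x}$ for all $x\in B$, and $\Omega_\phi\geq\Omega_\psi$.
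\item Suppose that $\phi$ is a Gorenstein$^*$ subdivision, and that for each $y\in\Gamma$ the set $F\cap[\ho,y]$ has a greatest element. Let $\pi\colon F\times B\to B$ be the projection. Then
\[
\ell^\Phi_{\Gamma_x}\geq\ell^\Phi_{F\times[\ho,x]}\ \text{ for all }x\in B,\qquad\text{and}\qquad\Omega_\phi\geq\Omega_\pi .
\]
\end{enumerate}
\end{theorem}

Part (1) in positive rank is stated in a remark in \cite[Section~5]{DKT}, and we only supply a short proof. The new content is in (2) and (3). For $r=0$, part (3) reduces to the known non-negativity. For every $r$ it is sharp, since $\pi$ itself satisfies the hypotheses. It applies to every proper surjective morphism from a fan to a cone.

We give two further applications.

\begin{cor}\label{cor:join}
Let $L$ be a lattice that is Gorenstein$^*$ over $\FF$, and let $x\in L$. Then
\[
\Phi_L\geq\Phi_{[\ho,x]\times[x,\hi]}.
\]
In particular, if $X$ is a face of a polytope $P$, then $\Phi_P$ is at least the $cd$-index of the free join of $X$ and $P/X$.
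\end{cor}

The product is itself a Gorenstein$^*$ lattice with the two given intervals. Hence this is the best possible lower bound in terms of those intervals, and it sharpens \eqref{eq:EK}. It is the analogue of Kalai's inequality $g(P)\geq g(X)\,g(P/X)$ \cite{BM}, whose right side is the $g$-polynomial of the free join. We claim no credit for the statement, which to our recollection has been raised as a question in the literature around \cite{BE,EF,EK}. We know of no earlier proof.

\begin{cor}\label{cor:semi}
Let $P_0\subset\mathbb{R}^n$ be an $n$-dimensional polytope. Then $\Phi_P\geq\Phi_{P_0}$ for every polytope $P\subset\mathbb{R}^n$ sufficiently close to $P_0$ in the Hausdorff metric.
\end{cor}

Two ingredients of the proof are borrowed. The first is Karu's pair of operators on Cohen--Macaulay sheaves, which extract the coefficients of the $cd$-index \cite{Karu,EK}. The second is the use of generic anisotropic forms in characteristic $2$, introduced for face rings by Papadakis and Petrotou \cite{PP}; see also \cite{APP}. We equip Karu's sheaves with such forms. We then choose the generic parameters on $\Gamma$ infinitesimally close to those pulled back from $\Pi$, and show that the forms on $\Pi$ are recovered in the limit.

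Characteristic $2$ is essential to this argument. We have not been able to decide whether Theorem~\ref{thm:mono} holds over every field with ``odd'' replaced by ``nonzero''. In particular our inequalities do not cover posets that are Gorenstein$^*$ over $\mathbb{R}$ but not over $\FF$, which are allowed in \cite{EK}.

The paper is organized as follows. Section~\ref{sec:posets} fixes conventions and discusses degrees. Section~\ref{sec:sheaves} recalls sheaves on posets, and Section~\ref{sec:forms} adds the anisotropic forms. We prove Theorem~\ref{thm:mono} in Section~\ref{sec:mono} and Theorem~\ref{thm:mixed} in Section~\ref{sec:decomp}. The corollaries and some examples are in Section~\ref{sec:examples}.

\section{Posets}\label{sec:posets}

\begin{notn}
Posets are finite and graded, with a least element $\ho$ and a rank function $\rho$ satisfying $\rho(\ho)=0$. We write $z\lessdot y$ when $y$ covers $z$. Inequalities between polynomials are coefficientwise.
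\end{notn}

\subsection{The $cd$-index and the local $cd$-index}

We use the conventions of \cite{DKT}. Sorting chains by their greatest element, the $ab$-index of a poset $P$ of rank $n$ is given by
\begin{equation}\label{eq:ab}
\Psi_P=\sum_{z\in P}\Theta_z\,(a-b)^{n-\rho(z)},\qquad
\Theta_\ho=1,\qquad \Theta_z=\Psi_{[\ho,z)}\cdot b\quad(z\neq\ho).
\end{equation}
Thus $\Psi_{[\ho,z]}=\Psi_{[\ho,z)}\cdot a$ for $z\neq\ho$.

Let $\Lambda$ be Eulerian of rank $n+1$. For $\Gamma=\Lambda\setminus\{\hi\}$, the polynomial $\Psi_\Gamma$ is a polynomial in $c=a+b$ and $d=ab+ba$ \cite{BK}, denoted by $\Phi_\Gamma$ or $\Phi_\Lambda$. In this case we put $\partial\Gamma=\emptyset$ and $\ell^\Phi_\Gamma=\Phi_\Gamma$. If $n\geq1$ and $q$ is a coatom, then $\Gamma=\Lambda\setminus\{q,\hi\}$ is called \emph{near-Eulerian}, with boundary $\partial\Gamma=[\ho,q)$. In both cases, with $\Phi_\emptyset=0$, we have
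\begin{equation}\label{eq:local}
\Psi_\Gamma=\ell^\Phi_\Gamma+\Phi_{\partial\Gamma}\cdot a,\qquad
\Phi_\Gamma=\ell^\Phi_\Gamma+\Phi_{\partial\Gamma}.
\end{equation}
For near-Eulerian $\Gamma$ these equations define the $cd$-polynomials $\ell^\Phi_\Gamma$ and $\Phi_\Gamma$; see \cite[Section~3.1]{DKT}. An Eulerian poset of positive rank is near-Eulerian with local $cd$-index $0$.

\begin{defn}
A poset $\Lambda$ with $\hi\neq\ho$ is \emph{Gorenstein$^*$} if the order complex of each open interval $(z,y)$ has the $\FF$-homology of a sphere of dimension $\rho(y)-\rho(z)-2$. We then call $\Lambda\setminus\{\hi\}$ a \emph{homology sphere}, and $\Lambda\setminus\{q,\hi\}$ a \emph{homology ball} for any coatom $q\neq\ho$.
\end{defn}

We use the standard description by cellular complexes; compare \cite{Karu,EK}. The poset $\Lambda$ is Gorenstein$^*$ if and only if the following two conditions hold.
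\begin{enumerate}
\item Every interval of rank $2$ has exactly two middle elements. We call this the \emph{diamond property}.
\item For $z<y$, the complex over $\FF$ with basis $[z,y]$, whose differential sends an element to the sum of the elements covering it, is exact.
\end{enumerate}
By the K\"unneth formula, a product of Gorenstein$^*$ posets is Gorenstein$^*$. Likewise, if $F$ is a homology sphere and $B$ is Gorenstein$^*$, then $F\times B$ is a homology ball with boundary $F\times(B\setminus\{\hi\})$.

\subsection{Degrees}

Let $\chi\colon\Gamma\to\Pi$ be order-preserving with $\chi^{-1}(\ho)=\{\ho\}$ and $\chi(\partial\Gamma)\subset\partial\Pi$, where $\Gamma$ and $\Pi$ are two homology spheres or two homology balls of the same rank.

\begin{defn}
A \emph{lift} of a chain $\bx=(\ho=x_0\lessdot\dots\lessdot x_j)$ of $\Pi$ is a chain $\ho=y_0\lessdot\dots\lessdot y_j$ of $\Gamma$ with $\chi(y_i)=x_i$ for all $i$. Let $N_\bx(y)\in\FF$ be the parity of the number of lifts ending at $y$.
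\end{defn}

The map $\chi$ induces a simplicial map between the order complexes of $\Gamma\setminus\{\ho\}$ and $\Pi\setminus\{\ho\}$. On each side the top homology (reduced for spheres, relative to the boundary for balls) is spanned by the sum of all maximal chains. Hence the parity of the number of lifts of a maximal chain does not depend on the chain. If it is odd, we say that $\chi$ has \emph{odd degree}. For balls, naturality of the connecting homomorphism shows that $\chi\colon\partial\Gamma\to\partial\Pi$ then has odd degree too.

\begin{lemma}\label{lem:parity}
Let $\bx=(x_0\lessdot\dots\lessdot x_j)$ be as above, and let $y\in\Gamma$ have rank $j+1$. Then
\[
\sum_{\tau\lessdot y}N_\bx(\tau)=
\begin{cases}
N_{(\bx,\chi(y))}(y)&\text{if }x_j\lessdot\chi(y),\\
0&\text{if }\rho(\chi(y))\leq j.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first case is the definition. We prove the second by induction on $j$. It does not occur for $j=0$, because $\chi^{-1}(\ho)=\{\ho\}$. For $j\geq1$ we may assume $\chi(y)=x_j$, since otherwise all terms vanish. Let $\bx'$ be $\bx$ with $x_j$ removed. The diamond property gives
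\[
\sum_{\tau\lessdot y}\ \sum_{z\lessdot\tau}N_{\bx'}(z)=0 .
\]
If $\chi(\tau)=x_j$, the inner sum is $N_\bx(\tau)$. Otherwise $\chi(\tau)<x_j$, the inner sum vanishes by induction, and $N_\bx(\tau)=0$ as well.
\end{proof}

\section{Sheaves and the local $cd$-index}\label{sec:sheaves}

The material in this section is due to Karu and Ehrenborg--Karu \cite{Karu,EK}. We give proofs because our conventions and our ground field are different.

\begin{notn}
In Sections~\ref{sec:sheaves} and~\ref{sec:forms}, $\Gamma$ is a homology sphere or ball and $K$ is a field of characteristic $2$.
\end{notn}

A \emph{sheaf} $E$ on $\Gamma$ consists of finite-dimensional $K$-vector spaces $E_z$ and compatible restriction maps $E_z\to E_y$, $v\mapsto v|_y$, for $z\leq y$. For $z\in\Gamma$, let $C_z(E)$ be the complex whose term of degree $j$ is $\bigoplus_{y\geq z,\,\rho(y)=j}E_y$. Its differential $\delta$ is the sum of the restriction maps along cover relations.

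\begin{defn}
The sheaf $E$ is \emph{Cohen--Macaulay of rank $n$} if $E_y=0$ for $\rho(y)>n$ and no $C_z(E)$ has cohomology in degree less than $n$. In this case we put
\[
E[z]=\bigoplus_{y\geq z,\ \rho(y)=n}E_y,\qquad E^\vee_z=H^n(C_z(E))^*\subset E[z]^*,
\]
and
\[
\Psi(E)=\sum_{\rho(z)\leq n}\dim E_z\cdot\Theta_z\,(a-b)^{n-\rho(z)}.
\]
\end{defn}

Since $\delta$ is injective on $E_z$ when $\rho(z)<n$, restriction embeds $E_z$ in $E[z]$. The spaces $E[z]$ and $E^\vee_z$ form sheaves, whose restriction maps discard components. Taking Euler characteristics gives
\begin{equation}\label{eq:dualdim}
\dim E^\vee_z=\sum_{y\geq z}(-1)^{n-\rho(y)}\dim E_y .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $E$ be Cohen--Macaulay of rank $n$.
\begin{enumerate}
\item The sheaf $E^\vee$ is Cohen--Macaulay of rank $n$.
\item Interchanging $a$ and $b$ in $\Psi(E)$ gives $\Psi(E^\vee)$.
\item There are unique $cd$-polynomials $\ell^\Phi(E)$ and $\Phi'$ with $\Psi(E)=\ell^\Phi(E)+\Phi'\cdot b$.
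\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $w$. Form the double complex with a summand $E_y$, in total degree $\rho(y)-\rho(z)$, for each pair $w\leq z\leq y$. One differential raises $y$ and the other lowers $z$. For fixed $y\neq w$ the second differential is exact, so the total cohomology lies in degree $0$. For fixed $z$ the first differential leaves only $H^n(C_z(E))$. Hence the complex formed by the spaces $H^n(C_z(E))$, $z\geq w$, has cohomology only at $\rho(z)=n$. This complex is dual to $C_w(E^\vee)$.

(2) By \eqref{eq:dualdim} and \eqref{eq:ab}, we have $\Psi(E^\vee)=\sum_y\dim E_y\cdot\Psi_{[\ho,y]}\,(b-a)^{n-\rho(y)}$. Since $\Psi_{[\ho,y)}$ is symmetric in $a$ and $b$, the interchange takes $\Theta_y$ to $\Psi_{[\ho,y]}$.

(3) Each $\Theta_z$ has the required form. This form is preserved by right multiplication by $a-b$, because $a-b=c-2b$ and $b(a-b)=d-cb$. If $\Phi''+\Phi'b=0$ for $cd$-polynomials $\Phi',\Phi''$, then also $\Phi''+\Phi'a=0$, so both vanish.
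\end{proof}

Let $I_\Gamma$ be the sheaf with stalk $K$ on $\Gamma\setminus\partial\Gamma$ and stalk $0$ on $\partial\Gamma$, with identity maps between the nonzero stalks.

\begin{lemma}\label{lem:interior}
The sheaf $I_\Gamma$ is Cohen--Macaulay of the same rank as $\Gamma$. Its dual is the constant sheaf, with $(I_\Gamma)^\vee_z$ spanned by the sum of the coordinates. Moreover $\ell^\Phi(I_\Gamma)=\ell^\Phi_\Gamma$.
\end{lemma}

\begin{proof}
If $z\notin\partial\Gamma$, then $C_z(I_\Gamma)$ arises from the exact complex of the interval $[z,\hi]\subset\Lambda$ by deleting $\hi$. If $z\in\partial\Gamma$, it arises in the same way from the complex with basis $[z,\hi]\setminus[z,q]$. The latter is exact because the complexes of $[z,\hi]$ and $[z,q]$ are. This proves the first two claims. Now $\Psi(I_\Gamma^\vee)=\Psi_\Gamma$, so Lemma~\ref{lem:dual}(2) and \eqref{eq:local} give $\Psi(I_\Gamma)=\ell^\Phi_\Gamma+\Phi_{\partial\Gamma}\cdot b$.
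\end{proof}

\section{Anisotropic forms}\label{sec:forms}

For a symmetric bilinear form in characteristic $2$, the function $Q(v)=\ip vv$ is additive. The form is \emph{anisotropic} if $Q(v)\neq0$ for all $v\neq0$. In that case it is nondegenerate.

\begin{defn}
A \emph{polarized sheaf} of rank $n$ is a Cohen--Macaulay sheaf $E$ of rank $n$ with an anisotropic symmetric bilinear form $\ip{\ }{\ }_y$ on $E_y$ for each $y$ of rank $n$, such that
\begin{equation}\label{eq:pol}
\sum_{y\gtrdot\tau}\ip{v|_y}{v'|_y}_y=0\qquad\text{whenever }\rho(\tau)=n-1\text{ and }v,v'\in E_\tau .
\end{equation}
\end{defn}

We write $Q_y(v)=\ip vv_y$. We give $E[z]$ the sum $\ip{\ }{\ }$ of the forms, and use it to identify $E[z]$ with its dual. Then \eqref{eq:pol} says that
\[
E_z\subset E^\vee_z\subset E[z].
\]
All three spaces agree when $\rho(z)\geq n$. By the diamond property, $I_\Gamma$ is polarized by the multiplication of $K$.

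\begin{defn}
A family $\lambda=(\lambda_y)_{\rho(y)=n}$ in $K$ is \emph{generic} for $E$ if it is linearly independent over some subfield containing all values of all the $Q_y$. For $\omega=(\omega_y)$ with $\omega_y\in E_y$, put
\[
\lambda\omega=(\lambda_y\omega_y),\qquad Q^\lambda(\omega)=\sum_y\lambda_yQ_y(\omega_y).
\]
\end{defn}

If $\lambda$ is generic, then $Q^\lambda(\omega)=0$ only for $\omega=0$. The next proposition is a polarized version of Karu's operators.

\begin{prop}\label{prop:ops}
Let $E$ be polarized of rank $n\geq1$ and let $\lambda$ be generic. There are polarized sheaves $\sC E$ of rank $n-1$ and, if $n\geq2$, $\sD E$ of rank $n-2$, with the following properties. Here $\sH$ stands for $\sC$ or $\sD$, and $m$ is the rank of $\sH E$.
\begin{enumerate}
\item There are surjections $\theta_\sH\colon E[z]\to(\sH E)^\vee_z$ for all $z$, commuting with restriction. For $\rho(z)=m$ there are linear maps $\delta\colon(\sH E)_z\to E[z]$ such that
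\[
\ip{\theta_\sH p}{v}_z=\ip p{\delta v},\qquad Q_z(v)=Q^\lambda(\delta v).
\]
\item The sheaf $\sC E$ is obtained from $E$ by replacing the stalks of rank $n$ by $0$. The kernel of $\theta_\sC$ is $E^\vee_z$, and $\theta_\sC(\lambda v)$ is the image of $v\in E_z$ in $(\sC E)_z$.
\item We have $(\sD E)^\vee=\sD E=(\sC E)^\vee/\sC E$, with the forms induced from $(\sC E)[z]$. The map $\theta_\sD$ is induced by $\theta_\sC$ and has kernel $E^\vee_z+\lambda E_z$.
\item We have $\ell^\Phi(E)=\ell^\Phi(\sC E)\cdot c+\ell^\Phi(\sD E)\cdot d$, the last term being omitted if $n=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The truncation $\sC E$ is Cohen--Macaulay of rank $n-1$. For $\rho(\tau)=n-1$ define
\[
\ip v{v'}_\tau=\sum_{y\gtrdot\tau}\lambda_y\ip{v|_y}{v'|_y}_y .
\]
Then $Q_\tau(v)=Q^\lambda(\delta v)$, so the form is anisotropic. Condition \eqref{eq:pol} for $\sC E$ follows from the diamond property. Let $\theta_\sC\colon E[z]\to(\sC E)[z]$ be the adjoint of the last differential $\delta$ of $C_z(E)$, that is,
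\[
\ip{(\theta_\sC p)_\tau}{v}_\tau=\sum_{y\gtrdot\tau}\ip{p_y}{v|_y}_y\qquad(v\in E_\tau).
\]
Its kernel is $E^\vee_z$, and it sends $\lambda v$ to $v$. Its image is the orthogonal complement of $\ker\delta$. This complement is $(\sC E)^\vee_z$, because $H^{n-1}(C_z(E))=0$. We have proved (2), and (1) for $\sC$.

Let $n\geq2$ and put $\sD E=(\sC E)^\vee/\sC E$. Its stalks vanish in ranks at least $n-1$. By Lemma~\ref{lem:dual}(1) and the long exact sequence, it is Cohen--Macaulay of rank $n-2$. For $\rho(z)=n-2$ we have $(\sD E)_z=E_z^\perp/E_z$, with the complement taken in $(\sC E)[z]$. So the form on $(\sC E)[z]$ and the map $\delta\colon(\sC E)[z]\to E[z]$ both descend to $(\sD E)_z$. The first formula in (1) holds by adjointness. By additivity,
\[
Q_z(v)=\sum_{\tau\gtrdot z}\ \sum_{y\gtrdot\tau}\lambda_yQ_y(v_\tau|_y)=Q^\lambda(\delta v).
\]
If this vanishes, then $\delta v=0$, so $v\in E_z$ by the Cohen--Macaulay property. Thus the form is anisotropic. Condition \eqref{eq:pol} again follows from the diamond property, and so $\sD E\subset(\sD E)^\vee$.

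To see that equality holds, consider the operation on dimension functions given by \eqref{eq:dualdim} in rank $n-1$. It is an involution, since intervals are Eulerian. It exchanges $\dim\sC E$ and $\dim(\sC E)^\vee$, so it negates $\dim\sD E$. The operation in rank $n-2$ is its negative, and hence fixes $\dim\sD E$. This proves (3), and (1) for $\sD$.

For (4), write $\Psi(E)=\Phi_1c+\Phi_2d+\Phi'b$ with $cd$-polynomials $\Phi_1,\Phi_2,\Phi'$. By the definition of $\Psi(E)$, its terms ending in $a$ add up to $\Psi(\sC E)\cdot a$. Hence $\Psi(\sC E)=\Phi_1+\Phi_2b$, and $\ell^\Phi(\sC E)=\Phi_1$. By Lemma~\ref{lem:dual}(2),
\[
\Psi(\sD E)\cdot(a-b)=\Psi((\sC E)^\vee)-\Psi(\sC E)=\Phi_2\cdot(a-b),
\]
so $\ell^\Phi(\sD E)=\Phi_2$.
\end{proof}

In rank $0$ we have $\ell^\Phi(E)=\dim E_\ho$. So, provided generic families are available at each step, the coefficient of a word in $\ell^\Phi_\Gamma$ is computed as follows. Read the word from right to left, apply $\sC$ for each $c$ and $\sD$ for each $d$, starting from $I_\Gamma$, and take the dimension of the final stalk at $\ho$.

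\section{The monotonicity theorem}\label{sec:mono}

Let $\chi\colon\Gamma\to\Pi$ be as in Theorem~\ref{thm:mono}. We run the procedure above on both posets and compare the sheaves at each step.

\subsection{Parameters}

Take independent variables $s_x$ for $x\in\Pi$, $t_y$ for $y\in\Gamma$, and $\varepsilon$. Put
\[
k=\FF(s),\qquad K=\FF(s,t,\varepsilon).
\]
Give $K$ an $\varepsilon$-adic absolute value, so that $|\varepsilon|<1$ and every nonzero element of $\FF(s,t)$ has absolute value $1$. For $\kappa,\kappa'\in K$, write $\kappa\equiv\kappa'$ if $|\kappa-\kappa'|<1$. Let
\[
\varepsilon_n=\varepsilon^{2^n},\qquad\eta_n=|\varepsilon_n|,\qquad\text{so that}\quad\eta_n=\eta_{n-1}^2 .
\]

The \emph{rank} of $s_x$ or $t_y$ is the rank of its index. Let $k_n\subset k$ be the subfield generated by all squares and by the variables $s_x$ of rank greater than $n$. Let $K_n\subset K$ be the subfield generated by all squares, by $\varepsilon$, and by the variables $s_x,t_y$ of rank greater than $n$. The variables of rank $n$ are linearly independent over the residue field of $K_n$. Hence, for distinct variables $\xi_i$ of rank $n$ and $\kappa_i\in K_n$,
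\begin{equation}\label{eq:gauss}
\Big|\sum_i\kappa_i\xi_i\Big|=\max_i|\kappa_i| .
\end{equation}

Call $y\in\Gamma$ \emph{level} if $\rho(\chi(y))=\rho(y)$. For $y$ of rank $n$, put
\[
\lambda_y=\begin{cases}s_{\chi(y)}+\varepsilon_nt_y&\text{if $y$ is level},\\ t_y&\text{otherwise.}\end{cases}
\]

\begin{notn}
In this section, $E$ is a polarized sheaf of rank $n$ on $\Gamma$ over $K$ whose functions $Q_y$ take values in $K_n$. Similarly, $G$ is a polarized sheaf of rank $n$ on $\Pi$ over $k$ whose functions $Q_\sigma$ take values in $k_n$. The letters $y\in\Gamma$ and $\sigma\in\Pi$ denote elements of rank $n$.
\end{notn}

The families $\lambda=(\lambda_y)$ and $s=(s_\sigma)$ are generic for $E$ and $G$, and we use them to form $\sH E$ and $\sH G$. By Proposition~\ref{prop:ops}(1), the new sheaves satisfy the same condition on values. Expanding $Q^\lambda(\omega)$ in the variables of rank $n$ and using \eqref{eq:gauss}, we obtain
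\begin{align}
\Big|\sum_{\chi(y)=\sigma}Q_y(\omega_y)\Big|&\leq|Q^\lambda(\omega)|&&\text{for every }\sigma,\label{eq:e1}\\
|Q_y(\omega_y)|&\leq|Q^\lambda(\omega)|&&\text{if $y$ is not level},\label{eq:e2}\\
\eta_n\,|Q_y(\omega_y)|&\leq|Q^\lambda(\omega)|&&\text{for every }y.\label{eq:e3}
\end{align}

For $p\in E_y$ define
\[
\|p\|=\sup_{0\neq v\in E_y}\frac{|\ip pv_y|}{|Q_y(v)|^{1/2}},
\]
with $\|0\|=0$. For $p\in E[z]$ let $\|p\|=\max_y\|p_y\|$. This satisfies the ultrametric inequality. Taking $v=p$ shows that $|Q_y(p)|^{1/2}\leq\|p\|$, and therefore
\begin{equation}\label{eq:CS}
|\ip p{p'}_y|\leq\|p\|\,\|p'\| .
\end{equation}
The same definition applies to $\sH E$, with its own forms.

\subsection{Domination}

Suppose we are given $k$-linear maps $u_y\colon G^\vee_{\chi(y)}\to E_y$ for all $y$ of rank $n$. For $g\in G^\vee_x$ with $x\leq\chi(y)$, we abbreviate $u_y(g|_{\chi(y)})$ to $u_y(g)$. For $z\in\Gamma$ and $g\in G^\vee_{\chi(z)}$, we write $u(g)=(u_y(g))_{y\geq z}\in E[z]$.

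\begin{defn}\label{def:dom}
We say that $E$ \emph{dominates} $G$ if there are maps $u_y$ with the following properties.
\begin{itemize}
\item[(D1)] For $z\in\Gamma$ and $g\in G^\vee_{\chi(z)}$, there is $v\in E^\vee_z$ with $\|u(g)-v\|\leq\eta_n$. If $g\in G_{\chi(z)}$, then $v$ can be chosen in $E_z$.
\item[(D2)] For $x\in\Pi$, $g\in G^\vee_x$ and any vectors $\omega_y\in E_y$,
\[
\Big|\sum_{\chi(y)=x}\ip{u_y(g)}{\omega_y}_y\Big|^2\leq\Big|\sum_{\chi(y)=x}Q_y(\omega_y)\Big| .
\]
\item[(D3)] For every chain $\bx=(\ho=x_0\lessdot\dots\lessdot x_n)$ of $\Pi$ and $g,g'\in G_{x_n}$,
\[
\sum_{\chi(y)=x_n}N_\bx(y)\,\ip{u_y(g)}{u_y(g')}_y\equiv\ip g{g'}_{x_n}.
\]
\end{itemize}
\end{defn}

Taking a single nonzero $\omega_y$ in (D2) gives $\|u_y(g)\|\leq1$. The heart of the proof is the following statement.

\begin{prop}\label{prop:step}
If $E$ dominates $G$, then $\sC E$ dominates $\sC G$ for $n\geq1$, and $\sD E$ dominates $\sD G$ for $n\geq2$.
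\end{prop}

To prepare, we extend $u_y$ to a $k$-linear map $U_y\colon G[\chi(y)]\to E_y$. If $y$ is level, then $G[\chi(y)]=G^\vee_{\chi(y)}$ and we take $U_y=u_y$. Suppose $y$ is not level, and let $x=\chi(y)$. Then $G^\vee_x\cap sG_x=0$. Indeed, $G[x]=0$ if $\rho(x)>n$, and if $\rho(x)<n$ then $\theta_\sC$ kills $G^\vee_x$ and is injective on $sG_x$. We may therefore define
\[
U_y(g_1+sg_2)=u_y(g_1)+\lambda_yu_y(g_2)\qquad(g_1\in G^\vee_x,\ g_2\in G_x),
\]
and let $U_y$ vanish on a chosen complement of $G^\vee_x+sG_x$. In both cases $\|U_y(f)\|\leq1$ for all $f$. We use the same abbreviations for $U$ as for $u$. In particular, $f\in G[\chi(z)]$ gives $U(f)\in E[z]$, and this construction commutes with restriction.

\begin{lemma}\label{lem:est}
Suppose that $E$ dominates $G$.
\begin{enumerate}
\item If $p\in E[z]$ and $\|p\|\leq\eta_n$, then $\|\theta_\sH p\|\leq\eta_{n-1}$.
\item For $x\in\Pi$, $f\in G[x]$ and any $\omega=(\omega_y)$,
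\[
\Big|\sum_{\chi(y)\geq x}\ip{U_y(f)}{\omega_y}_y\Big|^2\leq|Q^\lambda(\omega)| .
\]
\item For $g_1\in G^\vee_{\chi(z)}$ and $g_2\in G_{\chi(z)}$, there are $v_1\in E^\vee_z$ and $v_2\in E_z$ such that
\[
\|U(g_1)-v_1\|,\quad\|u(g_2)-v_2\|,\quad\|U(sg_2)-\lambda v_2\|
\]
are all at most $\eta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z'\geq z$ have the rank of $\sH E$, and let $v\in(\sH E)_{z'}$. By Proposition~\ref{prop:ops}(1) and \eqref{eq:e3},
\[
|\ip{(\theta_\sH p)_{z'}}{v}_{z'}|=|\ip p{\delta v}|\leq\|p\|\,\eta_n^{-1/2}\,|Q^\lambda(\delta v)|^{1/2}\leq\eta_{n-1}\,|Q_{z'}(v)|^{1/2}.
\]

(2) Group the level elements $y$ according to $\sigma=\chi(y)$. Each group obeys the bound by (D2) and \eqref{eq:e1}. Each remaining term obeys it by $\|U_y(f)\|\leq1$ and \eqref{eq:e2}. Now apply the ultrametric inequality.

(3) Choose $v_1$ and $v_2$ by (D1), and note that $U(g_1)=u(g_1)$. The difference $U_y(sg_2)-\lambda_yu_y(g_2)$ equals $\varepsilon_nt_yu_y(g_2)$ if $y$ is level, and $0$ otherwise. So it has norm at most $\eta_n$. Since $|\lambda_y|\leq1$, the last bound follows.
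\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $m$ be the rank of $\sH E$. For each $x\in\Pi$ choose a $k$-linear section $R_x$ of $\theta_\sH\colon G[x]\to(\sH G)^\vee_x$. For $z\in\Gamma$ of rank $m$ define
\[
u^\sH_z\colon(\sH G)^\vee_{\chi(z)}\to(\sH E)_z,\qquad u^\sH_z(g)=\theta_\sH U(R_{\chi(z)}g).
\]
We claim that for every $z\in\Gamma$ and $f\in G[\chi(z)]$,
\begin{equation}\label{eq:commute}
\|\theta_\sH U(f)-u^\sH(\theta_\sH f)\|\leq\eta_{n-1}.
\end{equation}
All maps involved commute with restriction, so we may assume $\rho(z)=m$. The difference is then $\theta_\sH U(f_0)$ for some $f_0$ in the kernel of $\theta_\sH$. If $\sH=\sC$, then $f_0=g_1\in G^\vee_{\chi(z)}$. If $\sH=\sD$, then $f_0=g_1+sg_2$ with $g_2\in G_{\chi(z)}$. In both cases, Lemma~\ref{lem:est}(3) places $U(f_0)$ within $\eta_n$ of the kernel of $\theta_\sH$ on $E[z]$. Lemma~\ref{lem:est}(1) now gives \eqref{eq:commute}.

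\smallskip
\noindent\textit{Condition} (D1). We have $\theta_\sH U(f)\in(\sH E)^\vee_z$ and $\eta_{n-1}\leq\eta_m$. As $\theta_\sH$ is surjective, \eqref{eq:commute} proves the first half of (D1). For $\sH=\sD$ this is enough, because $(\sD E)^\vee=\sD E$. For $\sH=\sC$, write $g\in(\sC G)_{\chi(z)}$ as $\theta_\sC(sg_2)$ with $g_2\in G_{\chi(z)}$, and take $v_2$ from Lemma~\ref{lem:est}(3). By \eqref{eq:commute} and Lemma~\ref{lem:est}(1),
\begin{equation}\label{eq:near}
\|u^\sC(g)-\theta_\sC(\lambda v_2)\|\leq\eta_{n-1},
\end{equation}
and $\theta_\sC(\lambda v_2)\in(\sC E)_z$.

\smallskip
\noindent\textit{Condition} (D2). Let $g\in(\sH G)^\vee_x$. Choose $v_z\in(\sH E)_z$ for each $z$ of rank $m$ with $\chi(z)=x$, and put $\omega=\sum_z\delta v_z$. By Proposition~\ref{prop:ops}(1) and the additivity of $Q^\lambda$,
\[
\sum_z\ip{u^\sH_z(g)}{v_z}_z=\sum_{\chi(y)\geq x}\ip{U_y(R_xg)}{\omega_y}_y,\qquad
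\sum_zQ_z(v_z)=Q^\lambda(\omega).
\]
So (D2) follows from Lemma~\ref{lem:est}(2). In particular $\|u^\sH_z(g)\|\leq1$.

Below we use \eqref{eq:CS} in the following form. A pairing of two vectors of norm at most $1$ is unchanged modulo $\equiv$ when either vector is moved by a vector of norm less than $1$.

\smallskip
\noindent\textit{Condition} (D3) \textit{for} $\sC$. Let $\bx$ end at $x$ of rank $n-1$, and let $g,g'\in G_x$. Let $\tau$ have rank $n-1$, with $\chi(\tau)=x$. By Lemma~\ref{lem:est}(3) and \eqref{eq:near}, there is $v\in E_\tau$ that lies within $\eta_{n-1}$ of $u^\sC_\tau(g')$ in $(\sC E)_\tau$, and within $\eta_n$ of $u(g')$ in $E[\tau]$. Together with \eqref{eq:commute} for $f=sg$, this gives
\[
\ip{u^\sC_\tau(g)}{u^\sC_\tau(g')}_\tau\equiv\ip{\theta_\sC U(sg)}{v}_\tau=\ip{U(sg)}{\delta v}\equiv\sum_{y\gtrdot\tau}\ip{U_y(sg)}{u_y(g')}_y .
\]
Multiply by $N_\bx(\tau)$ and sum over $\tau$. Each $y$ with $\chi(y)\geq x$ then appears with coefficient $\sum_{\tau\lessdot y}N_\bx(\tau)$. If $\chi(y)=x$, this coefficient vanishes by Lemma~\ref{lem:parity}. If $\rho(\chi(y))>n$, then $u_y=0$. The remaining $y$ are level, and by Lemma~\ref{lem:parity} and (D3) for $E$ they contribute
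\[
\sum_{\sigma\gtrdot x}s_\sigma\sum_{\chi(y)=\sigma}N_{(\bx,\sigma)}(y)\,\ip{u_y(g)}{u_y(g')}_y
\equiv\sum_{\sigma\gtrdot x}s_\sigma\ip{g|_\sigma}{g'|_\sigma}_\sigma=\ip g{g'}_x .
\]

\smallskip
\noindent\textit{Condition} (D3) \textit{for} $\sD$. Let $\bx$ end at $x$ of rank $n-2$, and let $g,g'\in(\sD G)_x$. Put $f=R_xg$ and $f'=R_xg'$. Then $h=\theta_\sC f$ and $h'=\theta_\sC f'$ lie in $(\sC G)^\vee_x$ and represent $g$ and $g'$. For $z$ of rank $n-2$ with $\chi(z)=x$, the estimate \eqref{eq:commute} for $\sC$ gives
\[
\ip{u^\sD_z(g)}{u^\sD_z(g')}_z=\ip{\theta_\sC U(f)}{\theta_\sC U(f')}\equiv\sum_{\tau\gtrdot z}\ip{u^\sC_\tau(h)}{u^\sC_\tau(h')}_\tau .
\]
Multiply by $N_\bx(z)$ and sum over $z$. As before, the terms with $\chi(\tau)=x$ drop out by Lemma~\ref{lem:parity}, and $u^\sC_\tau=0$ if $\rho(\chi(\tau))>n-1$. By (D3) for $\sC$, what remains is
\[
\sum_{x'\gtrdot x}\ \sum_{\chi(\tau)=x'}N_{(\bx,x')}(\tau)\,\ip{u^\sC_\tau(h)}{u^\sC_\tau(h')}_\tau
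\equiv\sum_{x'\gtrdot x}\ip{h_{x'}}{h'_{x'}}_{x'}=\ip g{g'}_x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $E=I_\Gamma$ over $K$ and $G=I_\Pi$ over $k$. The values of their functions $Q$ are squares, so they satisfy our standing assumption. By Lemma~\ref{lem:interior}, the spaces $E^\vee_z$ and $G^\vee_x$ consist of the constant vectors. Let $u_y$ be the inclusion $k\to K$.

Condition (D1) holds with error $0$, because $\chi(z)\notin\partial\Pi$ implies $z\notin\partial\Gamma$. Condition (D2) holds because $|g|\leq1$ and $(\sum\omega_y)^2=\sum\omega_y^2$. Condition (D3) holds because $\chi$ has odd degree. Thus $I_\Gamma$ dominates $I_\Pi$.

Fix a $cd$-word whose degree is the rank of $\Gamma$, and apply the corresponding operators to both sheaves. By Proposition~\ref{prop:step} we reach sheaves $E$ and $G$ of rank $0$ such that $E$ dominates $G$. By Lemma~\ref{lem:interior} and Proposition~\ref{prop:ops}(4), the coefficients of the word in $\ell^\Phi_\Gamma$ and $\ell^\Phi_\Pi$ are $\dim_KE_\ho$ and $\dim_kG_\ho$.

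Let $(g_i)$ be a basis of $G_\ho$. Its Gram matrix is invertible over $k$, so its determinant has absolute value $1$. By (D3), the Gram matrix of the vectors $u_\ho(g_i)$ is congruent to it entry by entry, and so is invertible too. Hence these vectors are linearly independent over $K$, and $\dim_KE_\ho\geq\dim_kG_\ho$.

This proves $\ell^\Phi_\Gamma\geq\ell^\Phi_\Pi$, which is the whole statement for spheres. For balls, apply the result for spheres to $\partial\Gamma\to\partial\Pi$ and use \eqref{eq:local}.
\end{proof}

\section{The decomposition theorem and the mixed $cd$-index}\label{sec:decomp}

We state the definition from \cite{KS} in terms of our rank functions.

\begin{defn}
Let $B$ be Eulerian, and let $\Gamma$ be a poset all of whose intervals are Eulerian. An order-preserving surjection $\phi\colon\Gamma\to B$ is a \emph{strong formal subdivision of rank $r$} if the following hold.
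\begin{enumerate}
\item We have $\rho(y)\leq\rho(\phi(y))+r$ for all $y\in\Gamma$.
\item Whenever $\phi(y)\leq x$, the set $\{y'\geq y\mid\phi(y')=x\}$ contains an element of rank $\rho(x)+r$, and the sum of $(-1)^{\rho(y')}$ over this set is $(-1)^{\rho(x)+r}$.
\end{enumerate}
\end{defn}

For such a map, $F=\Gamma_\ho$ is an Eulerian poset of rank $r+1$ with its top removed. For $x\neq\ho$, the poset $\Gamma_x$ is near-Eulerian of rank $\rho(x)+r$ with boundary $\phi^{-1}[\ho,x)$. See \cite[Proposition~4.4, Remark~4.5]{DKT} and \cite{Stapledon}.

\begin{lemma}\label{lem:lift}
Suppose $\rho(y)=\rho(\phi(y))+r$ and $\phi(y)\lessdot x$. Then exactly one $y'\geq y$ satisfies $\phi(y')=x$, and it covers $y$.
\end{lemma}

\begin{proof}
Any such $y'$ has $\rho(y)<\rho(y')\leq\rho(x)+r=\rho(y)+1$. So all terms of the sum in (2) equal $(-1)^{\rho(x)+r}$, and there is exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
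(1) Write $\ell_x=\ell^\Phi_{\Gamma_x}$ and $\Phi^\partial_x=\Phi_{\partial\Gamma_x}$, so that $\Phi^\partial_\ho=0$. By \eqref{eq:ab} and \eqref{eq:local},
\[
\sum_{\phi(y)=x}\Theta_y\,(a-b)^{\rho(x)+r-\rho(y)}=\Psi_{\Gamma_x}-\Phi^\partial_x\cdot(a-b)=\ell_x+\Phi^\partial_x\cdot b .
\]
Applying \eqref{eq:ab} to $\partial\Gamma_x$, and to $[x'',x)$ for $x''<x$, we get
\begin{align*}
\Phi^\partial_x&=\sum_{x'<x}(\ell_{x'}+\Phi^\partial_{x'}\cdot b)\,(a-b)^{\rho(x)-\rho(x')-1},\\
\Phi_{[x'',x]}&=(a-b)^{\rho(x)-\rho(x'')-1}+\sum_{x''<x'<x}\Phi_{[x'',x']}\cdot b\,(a-b)^{\rho(x)-\rho(x')-1}.
\end{align*}
By induction on $\rho(x)$, these give $\Phi^\partial_x=\sum_{x'<x}\ell_{x'}\cdot\Phi_{[x',x]}$. Taking $x=\hi$ and adding $\ell_\hi$ yields \eqref{eq:decomp}.

(2) Since $\psi\circ\chi=\phi$, the map $\chi$ sends $\Gamma_x$ to $\Pi_x$ and $\partial\Gamma_x$ to $\partial\Pi_x$. We show that this restriction has odd degree. Fix a chain $\ho=x_0\lessdot\dots\lessdot x_j=x$ in $B$ and a maximal chain $\bx$ of $\Pi_\ho$. By Lemma~\ref{lem:lift}, $\bx$ extends uniquely to a maximal chain $\widetilde\bx$ of $\Pi_x$ whose new elements lie over $x_1,\dots,x_j$. Each lift of $\bx$ lies in $F$ and has a unique extension of the same kind in $\Gamma_x$. By the uniqueness in $\Pi$, this extension is a lift of $\widetilde\bx$. Conversely, every lift of $\widetilde\bx$ arises in this way. Hence $\widetilde\bx$ has an odd number of lifts.

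Theorem~\ref{thm:mono} now gives $\ell^\Phi_{\Gamma_x}\geq\ell^\Phi_{\Pi_x}$. The coefficients of $\Phi_{[x,\hi]}$ are dimensions of vector spaces by Sections~\ref{sec:forms} and~\ref{sec:mono}, so they are non-negative. Therefore $\Omega_\phi\geq\Omega_\psi$.

(3) The projection $\pi$ is a strong formal subdivision of rank $r$, directly from the definition. It is Gorenstein$^*$ because $F\times[\ho,x]$ is a homology ball for $x\neq\ho$. Let $y_F$ be the greatest element of $F\cap[\ho,y]$, and put $\chi(y)=(y_F,\phi(y))$. This map is order-preserving, satisfies $\pi\circ\chi=\phi$, and restricts to the identity on $F$. In particular $\chi^{-1}(\ho)=\{\ho\}$, and (2) applies.
\end{proof}

\section{Examples}\label{sec:examples}

We first illustrate the hypothesis of Theorem~\ref{thm:mixed}(3).

\begin{example}
Consider a surjective linear map onto the span of a nonzero pointed cone, and a fan whose support is the preimage of that cone. The induced map of face posets is a strong formal subdivision whose rank is the dimension of the kernel \cite{Stapledon}. Here $F$ is a complete fan in the kernel, and each other $\Gamma_x$ is the face poset of a ball. Each cone of the fan meets the kernel in a face, because the target cone is pointed. So Theorem~\ref{thm:mixed}(3) applies.
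\end{example}

\begin{example}
The hypothesis on greatest elements cannot be dropped. Let $\Gamma$ be the face lattice of an $m$-gon, let $B=\{\ho,\hi\}$, and let $\phi$ send only the top of $\Gamma$ to $\hi$. This is a Gorenstein$^*$ subdivision of rank $2$ with $\ell^\Phi_\Gamma=0$. However, $\ell^\Phi_{F\times B}=(m-1)cd+dc$.
\end{example}

The two corollaries come from maps that are not subdivisions in general.

\begin{proof}[Proof of Corollary~\ref{cor:join}]
Let $M=[\ho,x]\times[x,\hi]$, and define
\[
\chi\colon L\to M,\qquad\chi(y)=(y\wedge x,\ y\vee x).
\]
This map is order-preserving. For $y\leq x$ the only preimage of $(y,x)$ is $y$. For $y\geq x$ the only preimage of $(x,y)$ is $y$. In particular the least and greatest elements of $M$ have only the obvious preimages, so $\chi$ restricts to a map of homology spheres $L\setminus\{\hi\}\to M\setminus\{\hi\}$. Moreover, a maximal chain of $M$ through $(x,x)$ has exactly one lift. So $\chi$ has odd degree, and Theorem~\ref{thm:mono} applies. For polytopes, the face lattice of a free join is the product of the face lattices.
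\end{proof}

\begin{example}
If $x$ is an edge of the $3$-cube, then the fiber of $\chi$ over the rank $2$ element $(\ho,\hi)$ contains vertices, edges and facets. So neither $\chi$ nor its order dual is a subdivision.

For a numerical comparison, let $P$ be a $5$-polytope with a face $X$ that is an $m$-gon, such that $P/X$ is an $n$-gon. The coefficient of $cdc^2$ in $\Phi_P$ is the number of edges minus the number of vertices. The two inequalities \eqref{eq:EK} bound it below by $0$ and by $m-1$. Corollary~\ref{cor:join} gives the sharp bound $mn$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
After a translation, write $P_0=\{p\mid h_i(p)\leq1,\ 1\leq i\leq m\}$ with linear functions $h_i$, one for each facet $X_i$. By compactness there is $0<\gamma<1$ with the following property. If $p\in(1+\gamma)P_0$ and $h_i(p)\geq1-\gamma$ for all $i$ in a set $J$, then the facets $X_i$, $i\in J$, have a common point. Put $\eta=\gamma/(2m-1)$. Every polytope $P$ sufficiently close to $P_0$ satisfies
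\[
(1-\eta)P_0\subset P\subset(1+\eta)P_0 .
\]

For a nonempty proper face $X$ of $P$, let $J(X)$ be the set of $i$ such that $h_i\geq1-\gamma$ on $X$. We claim that $J(X)\neq\emptyset$. Otherwise, choose $p_i\in X$ with $h_i(p_i)<1-\gamma$ for each $i$. Their average $p\in X$ satisfies
\[
h_i(p)<\frac{(1-\gamma)+(m-1)(1+\eta)}{m}=1-\eta
\]
for all $i$. So $p$ is interior to $P$, a contradiction.

Hence $\chi(X)=\bigcap_{i\in J(X)}X_i$ is a nonempty proper face of $P_0$. Together with $\chi(\emptyset)=\emptyset$, this defines an order-preserving map between the face posets of $\partial P$ and $\partial P_0$. Let $\widehat\chi\colon\partial P\to\partial P_0$ be the induced simplicial map of barycentric subdivisions.

If $p\in X$, then $\widehat\chi(p)\in\chi(X)$. For $i\in J(X)$, the function $h_i$ is positive at both $p$ and $\widehat\chi(p)$, so the segment between them avoids the origin. Thus $\widehat\chi$ is homotopic in $\mathbb{R}^n\setminus\{0\}$ to the inclusion of $\partial P$. The inclusions of $\partial P$ and $\partial P_0$ in $\mathbb{R}^n\setminus\{0\}$ are homotopy equivalences, so $\chi$ has odd degree. Theorem~\ref{thm:mono} gives $\Phi_P\geq\Phi_{P_0}$.
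\end{proof}

\end{document}
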